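# A Training-Free Framework for Amplitude Generation of Generic EMRIs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extreme mass ratio inspirals (EMRIs) are key sources for space-borne gravitational-wave detectors, and each generic Kerr orbit requires about $10^5$ Teukolsky amplitudes. Current fast models fit these amplitudes over the orbital parameters. For generic orbits, a recent neural network reaches a median mode-distribution error of $\sim10^{-3}$ on post-Newtonian data with $p\ge10$ and $e\le0.25$. We replace the fit by a fully relativistic generator with a proved worst-case error. Fix upper bounds on the spin, apoapsis, multipole and frequency, and let $\Lambda=\ln(1/\varepsilon)$. The generator stores $O(\Lambda^3)$ numbers that do not depend on the orbit. After $O(\Lambda^4\log\Lambda)$ operations for a given orbit, it returns any amplitude in $O(\Lambda)$ operations, with total $\ell^2$ error at most $\varepsilon$. These bounds are uniform over stable orbits, including polar orbits, resonant orbits and orbits arbitrarily close to the separatrix. We also prove that every model limited to $N$ modes has worst-case mode-distribution error at least $c/N$. The results are analytical, and no timings are reported.

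## I. Introduction

A compact object spiralling into a massive black hole spends many thousands of cycles in the strong field. Such EMRIs are among the main sources expected for TianQin and LISA [1,2]. Extracting them from the data requires waveforms that are accurate and cheap to evaluate.

At adiabatic order the waveform is assembled from geodesic snapshots, each described by its Teukolsky amplitudes $A_{\ell mnk}$ [3–6]. Solvers for these amplitudes continue to improve [7–9], but they treat one frequency at a time. The resulting bottleneck has two sides.

The first is the offline cost. One recent flux calculation for a single generic orbit near the separatrix summed almost three million modes [10]. A fit needs such data throughout a four-dimensional parameter space.

The second is the online representation. FastEMRIWaveforms (FEW) interpolates each mode separately and covers equatorial orbits [11,12]. Its latest mode set occupies 4.2 GB, and the coarser grid used for that set produces mismatches of up to $\sim10^{-1}$ near the separatrix [13]. Zeng, Zhang, Hu and Mei [14] avoided the memory cost for generic orbits with a convolutional network that produces 133,614 amplitudes in milliseconds. Its median error is $\sim10^{-3}$, measured against post-Newtonian (PN) data with $p\ge10$ and $e\le0.25$. Near-polar orbits and samples with large amplitudes at nearly zero frequency were removed from those data.

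In this work we tabulate only the homogeneous Teukolsky solutions and never interpolate over orbits. We treat the mode frequency as a free variable, so that a few fast Fourier transforms (FFTs) give all radial and polar harmonics together. Near the separatrix, where the number of significant harmonics diverges, we extract the divergent part of the spectrum in closed form.

Several ingredients come from earlier work. The torus form of the amplitudes is that of Ref. [4], and spectral source integration was developed in Refs. [15,16]. Grossman, Levin and Perez-Giz [17] noted that a two-dimensional FFT cannot directly give all harmonics of a given $(\ell,m)$. Our way around this, polynomial expansion in the obstructing variable followed by FFTs, is modelled on the nonuniform FFT of Ruiz-Antolín and Townsend [18]. Glampedakis and Kennefick [19] observed that the spectrum becomes nearly circular at the separatrix. The low-frequency scaling used below is familiar from the expansions reviewed in Ref. [5]. To our knowledge, the uniform line shape (Proposition 1), the generator and its error bound (Theorem 1), and the mode-count law (Theorem 2) are new.

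Section II sets up the orbits and amplitudes. Section III constructs the generator, and Sec. IV proves its accuracy and cost. Section V discusses what remains open.

## II. Waveform modeling of EMRIs

### A. Orbital geometry and parameter domain

We set $G=c=M=1$, $z=\cos\theta$, $\Delta=r^2-2r+a^2=(r-r_+)(r-r_-)$, $P=E(r^2+a^2)-aL_z$ and $\gamma=a^2(1-E^2)$. With a dot denoting the derivative in Mino time $\lambda$, geodesics obey

$$
\begin{aligned}
\dot r^2&=V(r)=P^2-\Delta\,[r^2+(L_z-aE)^2+Q],\\
\dot z^2&=Q-(Q+L_z^2+\gamma)z^2+\gamma z^4,\\
\dot t&=T_r(r)+T_\theta(z),\qquad \dot\phi=\Phi_r(r)+L_z/\sin^2\theta .
\end{aligned}\tag{1}
$$

Here $T_r=(r^2+a^2)P/\Delta+aL_z$, $T_\theta=-a^2E(1-z^2)$ and $\Phi_r=aP/\Delta-aE$.

Fix $a_{\max}\in(0,1)$, $r_{\max}$, $\ell_{\max}$ and $\omega_{\max}$. Let $\mathcal P$ be the set of all stable, bound, future-directed geodesics with $0\le a\le a_{\max}$ and apoapsis $r_1\le r_{\max}$. These have $E^2<1$, $Q\ge0$ and periapsis $r_2>r_+$, and $V<0$ just below $r_2$. We impose no condition on the inclination or on the distance to the separatrix.

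**Throughout, the positive constants $C,c,d,\sigma$ and the constants in $O(\cdot)$ depend only on the four fixed bounds, unless stated otherwise.**

**Lemma 1.** On $\mathcal P$, the roots of $V$ satisfy $0\le r_4\le r_-<r_+\le r_3<r_2\le r_1$. The constants $E,L_z,Q$ are bounded, and

$$
1-E^2\ge c,\qquad L_z^2+Q\ge2(1-E^2),\qquad r_2-r_+\ge d .
$$

Moreover, $T_r(r)+T_\theta(z)\ge1$ for all $r$ and $z$ in their ranges of motion.

*Proof.* We have $V(0)=-a^2Q\le0$ and $V(r_\pm)\ge0$, while $V<0$ just below $r_2$. This locates $r_3$ and $r_4$. Comparing coefficients of $V$ gives

$$
(1-E^2)\sum_i r_i=2,\qquad L_z^2+Q=(1-E^2)\Big(\sum_{i<j}r_ir_j-a^2\Big).
$$

Since $r_1,r_2,r_3\ge1$, the bounds on $E,L_z,Q$ follow.

Suppose $r_2-r_+\to0$ along a sequence. A subsequence of the potentials then converges to one with a double root at $r_+$. But $V(r_+)=0$ forces $P(r_+)=0$, so that

$$
V'(r_+)=-(r_+-r_-)\,[r_+^2+(L_z-aE)^2+Q]<0,
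$$

which is a contradiction.

Finally, $\dot t=(r^2+a^2z^2)\,dt/d\tau$, and $dt/d\tau\ge\sqrt{-g^{tt}}\ge1$. This holds for every relative phase of the radial and polar motions. ∎

**Radial motion.** Measuring $\lambda$ from apoapsis, the solution of Ref. [20] can be written as

$$
r=r_4+\frac{r_3-r_4}{1-b\,\mathrm{dn}^2(u,k_r)},\qquad u=\kappa\lambda,\qquad b=\frac{r_1-r_3}{r_1-r_4},\tag{2}
$$

where

$$
4\kappa^2=(1-E^2)(r_1-r_3)(r_2-r_4),\qquad k_r^2=\frac{(r_1-r_2)(r_3-r_4)}{(r_1-r_3)(r_2-r_4)} .
$$

The period in $u$ is $2K$, with $K=K(k_r)\ge\pi/2$, so the Mino frequency is $\Upsilon_r=\pi\kappa/K$. Lemma 1 gives

$$
0<b\le1-c,\qquad cb\le\kappa^2\le Cb.\tag{3}
$$

There are two possible degenerations: $K\to\infty$ at the separatrix, and $\kappa\to0$ at the innermost stable spherical orbit.

**Polar motion.** To include polar orbits we use the unit vector $\mathbf x$ with polar angle $\theta$ and azimuth $\varphi=\phi-\int\Phi_r\,d\lambda$. Equation (1) describes motion on the sphere in the potential $\gamma z^2/2$:

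$$
\ddot{\mathbf x}=-\gamma z\,\mathbf e_z+(\gamma z^2-|\dot{\mathbf x}|^2)\,\mathbf x .\tag{4}
$$

Starting at the ascending node, $z\propto\mathrm{sn}(\kappa_\theta\lambda)$. Here $\kappa_\theta^2$ is the larger root of $w^2-(L_z^2+Q+\gamma)w+\gamma Q$, and it lies between $L_z^2+Q$ and $L_z^2+Q+\gamma$. The squared modulus is $\gamma Q/\kappa_\theta^4\le1/2$. The polar Mino frequency therefore satisfies $c\le\Upsilon_\theta\le C$.

After one polar period, $(\mathbf x,\dot{\mathbf x})$ returns to itself up to a rotation about $\mathbf e_z$ by an angle $\alpha\in(-\pi,\pi]$. Hence

$$
(\mathbf x,\dot{\mathbf x})=\mathrm{Rot}_z(\alpha q/2\pi)\,X(q),\qquad q=\Upsilon_\theta\lambda,\tag{5}
$$

with $X$ of period $2\pi$. Equation (4) is polynomial and its real solutions are uniformly bounded. By Cauchy's existence theorem, $X$ is holomorphic and bounded in a strip $|\mathrm{Im}\,q|\le\sigma$ that is the same for all orbits.

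Put $\Upsilon_t=\langle T_r\rangle+\langle T_\theta\rangle\ge1$ and $\Upsilon_\phi=\langle\Phi_r\rangle+\alpha\Upsilon_\theta/2\pi$, where brackets denote Mino averages. The mode frequencies are

$$
\omega_{mnk}=(m\Upsilon_\phi+n\Upsilon_r+k\Upsilon_\theta)/\Upsilon_t .\tag{6}
$$

The usual convention adds a multiple of $2\pi$ to $\alpha$, which only shifts the label $k$ by a multiple of $m$. Other choices of initial phases multiply each amplitude by a known phase [3].

### B. Snapshot amplitudes from the Teukolsky formalism

Let $S(\theta)$ be the normalized spheroidal harmonic of spin weight $-2$. Let $\mathcal E$ be its separation constant, which equals $(\ell-1)(\ell+2)$ at $a\omega=0$. With $\varpi=(r^2+a^2)\omega-am$, the radial equation is

$$
\Delta^2(\Delta^{-1}R')'+\Big[\frac{\varpi^2+4i(r-1)\varpi}{\Delta}-8i\omega r-\mathcal E\Big]R=0 .\tag{7}
$$

We write $R$ for the ingoing solution, normalized by $R\sim(r-r_+)^{2-i\xi}$ with $\xi=\varpi(r_+)/(r_+-r_-)$. The outgoing solution is $R^{\rm up}\sim r^3e^{i\omega r}(r/2)^{2i\omega}$. Define

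$$
\mathcal W=\Delta^{-1}\big(R\,\partial_rR^{\rm up}-R^{\rm up}\partial_rR\big),\qquad \mathcal N(a,\omega)=\frac{c_0}{\omega^2\mathcal W},
$$

where $c_0$ is a numerical constant fixed by the normalization of the strain.

The amplitudes are the torus averages [4–6]

$$
A_{\ell mnk}=\frac{\mathcal N}{\Upsilon_t}\int_{-K}^{K}\frac{du}{2K}\int_0^{2\pi}\frac{dq}{2\pi}\,
e^{i(\pi nu/K+kq)}\,e^{i\omega(\delta t_r+\delta t_\theta)-im\,\delta\phi_r}\,\mathcal J\big(r,\dot r,X(q);\omega\big),\tag{8}
$$

evaluated at $\omega=\omega_{mnk}$. Here $\delta t_r,\delta t_\theta,\delta\phi_r$ are the periodic parts of the $\lambda$-integrals of $T_r,T_\theta,\Phi_r$, and they vanish at $\lambda=0$.

To write the source, set $f=RSe^{-im\varphi}$, $\zeta=r-iaz$, $\bar\zeta=r+iaz$, and

$$
U=\frac{P+\dot r}{\Delta},\qquad \Theta=\dot\theta+i\Big(aE\sin\theta-\frac{L_z}{\sin\theta}\Big),
$$

$$
D=\partial_r-\frac{i\varpi}{\Delta},\qquad \mathcal L_s=\partial_\theta-\frac{m}{\sin\theta}+a\omega\sin\theta+s\cot\theta .
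$$

Collecting the terms of the standard point-particle source [5,6] gives

$$
\begin{aligned}
\bar\zeta\mathcal J={}&U^2(\zeta\mathcal L_1-2ia\sin\theta)\mathcal L_2f+\Theta^2(\zeta D-2)Df\\
&-2U\Theta\Big[\zeta D\mathcal L_2f-\Big(1+\frac{\zeta}{\bar\zeta}\Big)\mathcal L_2f-ia\sin\theta\Big(1-\frac{\zeta}{\bar\zeta}\Big)Df\Big].
\end{aligned}\tag{9}
$$

This expression is regular on the axis. To see this, write $S=(1-z)^{|m-2|/2}(1+z)^{|m+2|/2}\tilde S(z)$, where $\tilde S$ is entire, and let $\mathbf m=\mathbf e_\theta+i\mathbf e_\varphi$.

- The fields $f$, $\mathcal L_2f$ and $\mathcal L_1\mathcal L_2f$ have spin weights 2, 1 and 0. They are contractions of that many copies of $\mathbf m$ with Cartesian tensors built polynomially from $\mathbf x,\tilde S,\tilde S',\tilde S''$.
- We have $\Theta=\bar{\mathbf m}\cdot(\dot{\mathbf x}-iaE\,\mathbf e_z)$ and $\sin\theta=-\bar{\mathbf m}\cdot\mathbf e_z$.
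- Every term of Eq. (9) thus contains equally many $\mathbf m$ and $\bar{\mathbf m}$, and $m_i\bar m_j=\delta_{ij}-x_ix_j-i\epsilon_{ijl}x_l$.

It follows that $\mathcal J$ is bilinear in $(R,R',R'')$ and $(\tilde S,\tilde S',\tilde S'')$. Its coefficients are polynomials in $r,\dot r,\mathbf x,\dot{\mathbf x},\omega,a,E,L_z$, divided by powers of $\Delta$ and $\bar\zeta$.

Our target is the mode set

$$
\mathcal I=\{(\ell,m,n,k):\ 2\le\ell\le\ell_{\max},\ |m|\le\ell,\ n,k\in\mathbb Z,\ |\omega_{mnk}|\le\omega_{\max}\},
$$

which is generically infinite. We write $\|\cdot\|$ for the $\ell^2$ norm over $\mathcal I$. The fundamental frequencies are bounded on $\mathcal P$, so suitable values of the four bounds cover all stable orbits and all modes modelled in Ref. [14].

## III. Methodology

The generator has an offline table and an online stage. We first derive the representation on which both rest. We work with one $(\ell,m)$ at a time, of which there are finitely many. Let $I=[-\omega_{\max}-1,\omega_{\max}+1]$, and let $I_\sigma$ be its complex $\sigma$-neighborhood.

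### A. Analytic structure of the homogeneous solutions

**Lemma 2.**

(i) The functions $R(a,\omega,r)$ and $\tilde S(a\omega,z)$ are holomorphic and bounded in a complex neighborhood of the set $0\le a\le a_{\max}$, $\omega\in I$, $r_++d\le r\le r_{\max}$, $|z|\le1$.

(ii) $\mathcal N$ is analytic in $(a,\omega)$ for real $\omega\ne0$. For some $\omega_0>0$, and for $a$ in a complex neighborhood of $[0,a_{\max}]$, its two branches extend holomorphically to the sectors $0<|\omega|<\omega_0$, $|\arg(\pm\omega)|<\pi/4$. In these sectors

$$
|\mathcal N|\le C|\omega|^{\ell}.\tag{10}
$$

*Proof.* (i) For real $a\omega$ the angular eigenvalue is simple, so $\mathcal E$ and $\tilde S$ are analytic near the real axis. The denominators in the Frobenius recursion for $R$ are proportional to $j(j+2-2i\xi)$, $j\ge1$, and do not vanish for nearly real $\xi$. Continuing $R$ in $r$ by Eq. (7) and using compactness proves the claim.

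(ii) For real $\omega\neq0$, the solution $R^{\rm up}$ is analytic in its parameters. We use real-axis mode stability: for $|a|<1$ and real $\omega\ne0$, no nonzero solution of Eq. (7) is both ingoing at the horizon and outgoing at infinity ([21]; Theorem 1.1 of [22]). Thus $\mathcal W\ne0$, and only small $\omega$ remains to be treated.

Put $R=\Delta^{1/2}\psi$. Then $\mathcal W$ is the ordinary Wronskian of two solutions of $\psi''+\mathcal Q\psi=0$. For $|r|\ge4$ and small $\omega$,

$$
\mathcal Q=\omega^2+\frac{4\omega(\omega-i)}{r}-\frac{\ell(\ell+1)}{r^2}+O\Big(\frac{|\omega|}{|r|^2}+\frac1{|r|^3}\Big).
$$

In the variable $y=-2i\omega r$, with $\mu=2+2i\omega$, this becomes

$$
\psi_{yy}=\Big[\frac14-\frac\mu y+\frac{\ell(\ell+1)}{y^2}+\rho\Big]\psi,\qquad|\rho|\le C|\omega|\big(|y|^{-2}+|y|^{-3}\big).
$$

We work on the ray $y\ge y_0=2|\omega|r_0$, with $r_0$ large. This ray lies in $|\arg r|\le3\pi/4$, and the outgoing solution is recessive along it.

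For $\rho=0$ the solutions are the Whittaker functions $W=W_{\mu,\ell+1/2}$ and $M=M_{\mu,\ell+1/2}$ ([23], §13.14). Their Wronskian has modulus $|\Gamma(2\ell+2)/\Gamma(\ell+1-\mu)|$, which stays away from zero because $\ell\ge2$. They satisfy $|W|\le Ce_1$ and $|M|\le Ce_2$, where

$$
e_1=e^{-y/2}y^{-\ell}(1+y)^{\ell+\mathrm{Re}\,\mu},\qquad e_1e_2=\frac{y}{1+y}.
$$

The same bounds hold for $yW_y$ and $yM_y$ when $y\le1$.

The ratio $e_2/e_1$ is comparable to an increasing function. The Green function built from $W$ and $M$ therefore obeys

$$
|\mathcal G(y,y')|\,e_1(y')\le C\,e_1(y)\,\frac{y'}{1+y'}\qquad(y'\ge y),
$$

and so does $y\,\partial_y\mathcal G$ for $y\le1$. Also,

$$
\delta:=\int_{y_0}^\infty\frac{y|\rho|}{1+y}\,dy\le C\Big(\frac1{r_0}+|\omega|\ln\frac1{|\omega|}\Big).
$$

The Volterra series for $w=W+\int_y^\infty\mathcal G\rho w\,dy'$ thus converges and is holomorphic in $(a,\omega)$. At $y_0$, both $w-W$ and $y(w-W)_y$ are $O(\delta e_1)$. For small $y$ we have $W=c_1y^{-\ell}[1+O(y)]$, with $c_1=\Gamma(2\ell+1)/\Gamma(\ell+1-\mu)$.

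At $\omega=0$ the ingoing solution is

$$
R=(r-r_+)^{2-i\xi}\Big(\frac{r-r_-}{r_+-r_-}\Big)^{2+i\xi}\,{}_2F_1\Big(2-\ell,\ell+3;3-2i\xi;\frac{r_+-r}{r_+-r_-}\Big).
$$

The last factor is a polynomial of degree exactly $\ell-2$. Hence $\psi=c_2r^{\ell+1}[1+O(1/r)]$, with $|c_2|\ge c$. At fixed $r_0$, the ingoing solution is continuous in $\omega$. Evaluating the Wronskian at $|r|=r_0$ gives, as $\omega\to0$,

$$
\psi\,\partial_rw-w\,\partial_r\psi=-(2\ell+1)c_1c_2(-2i\omega)^{-\ell}\big[1+O(1/r_0)+o(1)\big].
$$

Matching at infinity gives $\Delta^{-1/2}R^{\rm up}=(-2i\omega)^{-2}(-4i\omega)^{-2i\omega}w$. Choosing first $r_0$ large and then $\omega_0$ small, we obtain $|\mathcal W|\ge c|\omega|^{-\ell-2}$. This is Eq. (10). ∎

We set $\mathcal N(a,0)=0$. The exact amplitudes vanish at zero frequency, so the divergence filtered out in Ref. [14] is not a feature of the exact problem.

### B. Model architecture

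We now let $\omega\in I_\sigma$ be independent of the mode indices. Define

$$
G_k(u;\omega)=\int_0^{2\pi}\frac{dq}{2\pi}\,e^{ikq+i\omega\delta t_\theta}\mathcal J,\qquad B_k(\omega)=G_k(\pm K;\omega),
$$

$$
\chi(u;\omega)=\frac1\kappa\int_0^u\Big\{\omega\,[T_r(r)-T_r(r_2)]-m\,[\Phi_r(r)-\Phi_r(r_2)]\Big\}du',\qquad\beta(\omega)=\chi(K;\omega).
$$

The function $\chi$ is odd in $u$, and $\omega\,\delta t_r-m\,\delta\phi_r=\chi-\beta u/K$. Put $H_k=e^{i\chi}G_k$. Then $F_k=e^{-i\beta u/K}H_k$ has period $2K$, and Eq. (8) reads

$$
A_{\ell mnk}=\frac{\mathcal N(a,\omega)}{\Upsilon_t}\,g_{nk}(\omega)\Big|_{\omega=\omega_{mnk}},\qquad g_{nk}(\omega)=\int_{-K}^K\frac{du}{2K}\,e^{i\pi nu/K}F_k(u;\omega).\tag{11}
$$

During the whirl near periapsis, $H_k$ approaches the constants $B_ke^{\pm i\beta}$. We subtract them by defining

$$
h_k(u;\omega)=H_k-B_k(\cos\beta+i\sin\beta\tanh u).\tag{12}
$$

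**Lemma 3.** There is $\sigma\in(0,1/2]$ such that, for all orbits in $\mathcal P$, these functions are holomorphic for $|\mathrm{Im}\,u|\le\sigma$ and $\omega\in I_\sigma$. For $|\mathrm{Re}\,u|\le K+1$,

$$
|\beta|\le C\sqrt b,\qquad|B_k|\le Ce^{-\sigma|k|},\qquad|h_k|\le Ce^{-\sigma|k|-2|\mathrm{Re}\,u|}.\tag{13}
$$

*Proof.* On $[0,K]$ we have $(\mathrm{am}\,u)'=\mathrm{dn}\,u\ge\cos(\mathrm{am}\,u)$. Comparison with the Gudermannian function gives $\mathrm{cn}\,u\le\mathrm{sech}\,u$. Also, $\mathrm{cn}^2\le\mathrm{dn}^2\le k_r'^2+\mathrm{cn}^2$, and the complementary modulus obeys $k_r'\le e^{\pi/2-K}$ ([23], Eq. 19.9.1). Using the symmetry about $u=K$, we get

$$
|\mathrm{cn}\,u|\le\mathrm{dn}\,u\le Ce^{-|u|}\qquad\text{for real }|u|\le K+1 .
$$

The system $\mathrm{sn}'=\mathrm{cn}\,\mathrm{dn}$, $\mathrm{cn}'=-\mathrm{sn}\,\mathrm{dn}$, $\mathrm{dn}'=-k_r^2\,\mathrm{sn}\,\mathrm{cn}$ is majorized by $w'=w^2$, $w(0)=1$. All three functions are therefore bounded by 2 for $|\mathrm{Im}\,u|\le1/2$. The last two equations are linear in $(\mathrm{cn},\mathrm{dn})$, so Grönwall's inequality extends the bound $Ce^{-|\mathrm{Re}\,u|}$ to that strip.

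By Eq. (3), for small $\sigma$ the factor $1-b\,\mathrm{dn}^2u$ stays away from zero, and $r(u)$ stays within $C\sigma$ of $[r_2,r_1]$. Equation (2) gives

$$
r-r_2=\frac{(r_3-r_4)\,b\,k_r^2\,\mathrm{cn}^2u}{(1-b\,\mathrm{dn}^2u)(1-b\,k_r'^2)},\qquad|r-r_2|+|\dot r|\le Cb\,e^{-2|\mathrm{Re}\,u|}.
$$

It follows that $|\partial_u\chi|\le C(b/\kappa)e^{-2|\mathrm{Re}\,u|}\le C\sqrt b\,e^{-2|\mathrm{Re}\,u|}$. This bounds $\beta$, and it shows that $\chi=\pm\beta+O(e^{-2|\mathrm{Re}\,u|})$ for $\pm\mathrm{Re}\,u\ge0$.

By Sec. II B and Lemmas 1 and 2(i), $\mathcal J$ is holomorphic and bounded, with bounded derivatives, in a fixed neighborhood of its real arguments. Shifting the $q$ contour by $\pm i\sigma$ gives

$$
|G_k|\le Ce^{-\sigma|k|},\qquad|G_k-B_k|\le Ce^{-\sigma|k|-2|\mathrm{Re}\,u|}.
$$

Together with $\tanh u=\pm1+O(e^{-2|\mathrm{Re}\,u|})$, this proves Eq. (13). ∎

Let $\Upsilon_{t,2}\ge1$ and $\Upsilon_{\phi,2}$ be $\Upsilon_t$ and $\Upsilon_\phi$ with the radial averages replaced by the values at $r_2$. By the definition of $\beta$,

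$$
\omega(\Upsilon_t-\Upsilon_{t,2})-m(\Upsilon_\phi-\Upsilon_{\phi,2})=\kappa\beta/K .
$$

For a physical mode, put $\nu=[\pi n-\beta(\omega_{mnk})]/K$. Equation (6) then gives

$$
\omega_{mnk}=\omega_k(\nu):=\frac{m\Upsilon_{\phi,2}+k\Upsilon_\theta+\kappa\nu}{\Upsilon_{t,2}}.\tag{14}
$$

Finally, define the zoom continuum

$$
Z_k(\nu)=\frac12\int_{-K}^Ke^{i\nu u}\,h_k\big(u;\omega_k(\nu)\big)\,du.\tag{15}
$$

**Proposition 1.** After decreasing $\sigma$ if necessary, the following hold uniformly on $\mathcal P$.

(i) For $\omega\in I_\sigma$,

$$
|g_{nk}(\omega)|\le C\,\frac{e^{-\sigma|k|-\sigma\pi|n|/K}}{1+|n|}.\tag{16}
$$

(ii) For a physical mode, with $\mathrm{sinc}\,x=\sin x/x$,

$$
g_{nk}=(-1)^nB_k\,\mathrm{sinc}(\pi n-\beta)\,\frac{\pi\nu/2}{\sinh(\pi\nu/2)}+\frac{Z_k(\nu)}{K}+\mathcal R,\qquad|\mathcal R|\le\frac{|B_k|\,e^{-2K}}{K}.\tag{17}
$$

(iii) There is a uniform $\sigma_1>0$ such that $Z_k$ is holomorphic and bounded by $C$ within distance $\sigma_1$ of every real $\nu$ with $\omega_k(\nu)\in I$.

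*Proof.* (i) We have

$$
\partial_uF_k=e^{-i\beta u/K}\big(\partial_uh_k+iB_k\sin\beta\,\mathrm{sech}^2u-i\beta H_k/K\big).
$$

By Eq. (13) and Cauchy's estimate in a narrower strip, the integral of $|\partial_uF_k|$ over one horizontal period is at most $Ce^{-\sigma|k|}$. For $n\ne0$, shift the contour in Eq. (11) by $i\sigma\,\mathrm{sgn}\,n$ and integrate by parts once. For $n=0$, use $|F_k|\le Ce^{-\sigma|k|}$.

(ii) Write $g_{nk}=(2K)^{-1}\int_{-K}^Ke^{i\nu u}H_k\,du$, and decompose

$$
H_k=h_k+B_ke^{i\beta\,\mathrm{sgn}\,u}-iB_k\sin\beta\,(\mathrm{sgn}\,u-\tanh u).
$$

The first term gives $Z_k/K$. Since $K\nu+\beta=\pi n$, the second gives

$$
\frac{B_k}{K}\int_0^K\cos(\nu u+\beta)\,du=-\frac{B_k\sin\beta}{K\nu}=(-1)^nB_k\,\mathrm{sinc}(\pi n-\beta).
$$

For the third we use

$$
\int_{-\infty}^\infty e^{i\nu u}(\mathrm{sgn}\,u-\tanh u)\,du=2i\Big[\frac1\nu-\frac{\pi/2}{\sinh(\pi\nu/2)}\Big].
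$$

The part of this integral with $|u|>K$ has modulus at most $2e^{-2K}$. Adding the three terms gives Eq. (17), and the case $\nu=0$ follows by continuity.

(iii) Choose $\sigma_1\le1$ with $\sigma_1\kappa/\Upsilon_{t,2}\le\sigma$ on $\mathcal P$. Then $\omega_k(\nu)\in I_\sigma$, and the integrand of Eq. (15) is bounded by $Ce^{-|u|}$. ∎

Near the separatrix, Eq. (17) reduces the whole tower of radial harmonics to an elementary line shape and one smooth function of $\nu$.

### C. Offline table

Let $0<\varepsilon\le1/10$ and $\Lambda=\ln(1/\varepsilon)$. We work to accuracy $\eta=\varepsilon^{p_0}$, with a constant $p_0$ fixed in Sec. IV.

We use the following standard fact [24]. If a function is holomorphic and bounded in a fixed neighborhood of a box, its tensor Chebyshev interpolant of degree $N$ has error at most $Ce^{-cN}$. The Lebesgue constant is $O(\log N)$ in each variable.

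The table holds interpolants of degree $O(\Lambda)$ for three groups of functions:

1. $R,R',R''$ as functions of $(a,\omega,r)$, with the $r$ interval mapped affinely to $[-1,1]$.
2. $\tilde S,\tilde S',\tilde S''$ as functions of $(a\omega,z)$.
3. $\mathcal N(a,\omega)$ on the panels $2^{-j-1}\omega_{\max}\le\pm\omega\le2^{-j}\omega_{\max}$, for $0\le j\le O(\Lambda)$. Below the last panel we replace $\mathcal N$ by zero.

By Lemma 2, $\mathcal N$ is holomorphic and bounded within a distance of each panel proportional to the panel's length. The convergence rate is therefore the same on all panels. Equation (10) controls the omitted interval.

All these functions are thus reproduced to accuracy $\eta$ from $O(\Lambda^3)$ stored values. No orbit is sampled in building the table.

### D. Online strategy

Given an orbit, set

$$
k_0=\Big\lceil\frac{\ln(1/\eta)}{\sigma}\Big\rceil,\qquad n_0=\Big\lceil\frac{K\ln(1/\eta)}{\pi\sigma}\Big\rceil .
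$$

Modes with $|k|>k_0$ or $|n|>n_0$ are returned as zero.

Take $J=O(\Lambda)$ Chebyshev nodes $\omega_j$ in $I$. At each $\omega_j$, and at each radial node specified below, evaluate $e^{i\omega_j\delta t_\theta}\mathcal J$ at $3k_0$ equally spaced values of $q$. One FFT then gives $G_k$ for all $|k|\le k_0$. The next step depends on a threshold $K_0=O(\Lambda)$.

**Case 1: $K\le K_0$.** Use $3n_0$ equally spaced radial nodes over one period. For each $(k,j)$, an FFT of $F_k$ gives $g_{nk}(\omega_j)$ for all $|n|\le n_0$. To return an amplitude, interpolate these $J$ values to $\omega_{mnk}$ and multiply by $\mathcal N/\Upsilon_t$.

**Case 2: $K>K_0$.** Use radial nodes of spacing $\delta u=c/\Lambda$ in $[-K_0,K_0]$, together with the node $u=K$, which gives $B_k(\omega_j)$. Then proceed as follows.

1. For each $(k,j)$, apply a zero-padded FFT of length $O(\Lambda^2)$ to $h_k(u;\omega_j)$. This gives its Fourier integral on a uniform grid $\nu_s$ of spacing $\delta\nu=c/\Lambda$.
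2. At each $\nu_s$ with $\omega_k(\nu_s)\in I$, interpolate in frequency to $\omega_k(\nu_s)$. This gives $Z_k(\nu_s)$.
3. To return an amplitude, interpolate $Z_k$ from the $2s_0=O(\Lambda)$ grid points nearest to $\nu$, and interpolate $B_k$ from the nodes $\omega_j$. Evaluate Eq. (17) without $\mathcal R$ and multiply by $\mathcal N/\Upsilon_t$.

## IV. Results

As in Ref. [14], we measure an approximation $\tilde A$ by the mode-distribution error

$$
\mathcal M_{\rm amp}=1-\frac{\mathrm{Re}\langle\tilde A,A\rangle}{\|\tilde A\|\,\|A\|}.
$$

We count exact arithmetic operations and elementary functions at unit cost. Geodesic quantities are given by elliptic functions and integrals [20], and we allow $O(\Lambda)$ operations for each of these.

### A. Accuracy and cost

**Theorem 1.** For every $0<\varepsilon\le1/10$, the generator of Sec. III uses one table of $O(\Lambda^3)$ numbers. For every orbit in $\mathcal P$:

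1. The setup takes $O(\min\{K,\Lambda\}\,\Lambda^3\log\Lambda)$ operations.
2. Any requested amplitude in $\mathcal I$ then takes $O(\Lambda)$ operations.
3. The returned amplitudes satisfy $\|\tilde A-A\|\le\varepsilon$. If $\varepsilon<\|A\|$, then

$$
\mathcal M_{\rm amp}\le\varepsilon^2/\|A\|^2 .\tag{18}
$$

*Proof.* **Truncation.** Both $\mathcal N$ and $1/\Upsilon_t$ are bounded, and Eq. (16) holds at every frequency in the band. The discarded modes therefore have norm at most $C\eta$.

**Polar transform.** The table errors change $\mathcal J$ by $O(\eta)$. The discrete transform adds to $G_k$ the aliases $G_{k+3k_0l}$ with $l\ne0$. By Lemma 3 these sum to $O(\eta)$.

**Case 1.** By Eq. (16), the radial aliases also sum to $O(\eta)$. The function $g_{nk}$ is holomorphic and bounded on $I_\sigma$, so $J=O(\Lambda)$ nodes interpolate it to accuracy $\eta$. Each amplitude then has error $\eta\,\mathrm{poly}(\Lambda)$. There are $O(K\Lambda^2)=O(\Lambda^3)$ retained modes, so the total error has the same form.

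**Case 2, quadrature.** Retained modes have $|\nu|\le(\pi n_0+C)/K=O(\Lambda)$, and this bound does not depend on $K_0$. Apply the contour proof of the trapezoidal rule [25] on a rectangle of half-height $\sigma$ whose vertical sides lie half a step beyond the outermost nodes. The error kernel is $O(e^{-2\pi\sigma/\delta u})$ on the horizontal sides and bounded by 1 on the vertical sides. Equation (13) then gives

$$
\Big|\delta u\sum_ie^{i\nu u_i}h_k(u_i)-\int_{-K}^Ke^{i\nu u}h_k\,du\Big|\le Ce^{\sigma|\nu|}\big(e^{-2\pi\sigma/\delta u}+e^{-2K_0}\big).
$$

We choose $K_0$ and $1/\delta u$ to be large multiples of $\Lambda$, so that the right side is $O(\eta)$. Then also $|\mathcal R|\le C\eta/K$.

For real $\nu$, the Fourier integral of $h_k$ is holomorphic and bounded in $\omega\in I_\sigma$, as is $B_k$. Their frequency interpolation errors are therefore $O(\eta)$.

**Case 2, interpolation in $\nu$.** Choose $s_0=\lceil\log_4(1/\eta)\rceil$ and $\delta\nu\le\sigma_1/(2s_0)$. For a mode in $\mathcal I$, all $2s_0$ nodes lie within $\sigma_1/2$ of $\nu$, and so they satisfy $\omega_k(\nu_s)\in I$. Proposition 1(iii) and Cauchy's estimate bound the interpolation remainder by

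$$
\frac{\sup|Z_k^{(2s_0)}|}{(2s_0)!}\prod_s|\nu-\nu_s|\le C\sigma_1^{-2s_0}(\sigma_1/2)^{2s_0}\le C\eta .
$$

This interpolation amplifies errors in the data only polynomially. Rescale the nodes to $1-s_0,\dots,s_0$, with the evaluation point in $[0,1]$. The cardinal polynomial of node $j\ge1$ is bounded by

$$
\frac{(s_0!)^2/j}{(s_0+j-1)!\,(s_0-j)!}\le s_0 ,
$$

and the nodes $j\le0$ follow by symmetry. The Lebesgue constant is thus at most $2s_0^2$.

**Case 2, summation.** The computed $B_k$ and $Z_k$ have errors $\eta\,\mathrm{poly}(\Lambda)$. Since $\beta$ is bounded, $|\mathrm{sinc}(\pi n-\beta)|\le C/(1+|n|)$. By Eqs. (16) and (17), each retained amplitude has error at most

$$
\eta\,\mathrm{poly}(\Lambda)\Big[\frac1{1+|n|}+\frac1K\Big].
$$

The sum of the squared bracket over $|n|\le n_0=O(K\Lambda)$ is $O(\Lambda)$, however large $K$ is. The total error is again $\eta\,\mathrm{poly}(\Lambda)$.

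**Choice of $p_0$.** Every node count, and hence every amplification factor, is polynomial in $\ln(1/\eta)=p_0\Lambda$. In both cases $\|\tilde A-A\|\le C(p_0\Lambda)^C\varepsilon^{p_0}$, with $C$ independent of $p_0$. This is at most $\varepsilon$ for a sufficiently large constant $p_0$.

If $\varepsilon<\|A\|$, the real angle $\vartheta$ between $\tilde A$ and $A$ is acute and satisfies $\sin\vartheta\le\varepsilon/\|A\|$. The inequality $1-\cos\vartheta\le\sin^2\vartheta$ gives Eq. (18).

**Cost.** In both cases there are $N_u=O(\min\{K,\Lambda\}\Lambda)$ radial nodes. Evaluating the tables one variable at a time costs $O(\Lambda^3+\Lambda^2N_u)$. The integrand is sampled $3k_0JN_u=O(\Lambda^2N_u)$ times, and all FFTs together cost $O(\Lambda^2N_u\log\Lambda)$. In Case 2, forming the $O(\Lambda^3)$ values $Z_k(\nu_s)$ costs $O(\Lambda^4)$. Each readout requires at most three one-dimensional interpolations of length $O(\Lambda)$. ∎

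The bound (18) can be evaluated from the output, because $\|A\|\ge\|\tilde A\|-\varepsilon$. It also applies to any subset of $\mathcal I$, with the norm restricted to that subset. Unlike $\mathcal M_{\rm amp}$ alone, the $\ell^2$ bound controls the overall normalization.

The setup amounts to $O(\Lambda\log\Lambda)$ operations per pair $(n,k)$ with $|n|\le n_0$ and $|k|\le k_0$. A mode-by-mode calculation needs a new homogeneous solution and a new source integral for each such pair. For the $101\times21$ pairs of Ref. [14], it passes over the orbital torus 2121 times per $(\ell,m)$, whereas the generator does so $J$ times.

Table I compares the approaches.

**Table I.** Scope and guarantees of fast amplitude models.

| | FEW splines [12,13] | Network [14] | This work |
|---|---|---|---|
| Orbits | Equatorial | Generic, $p\ge10$, $e\le0.25$ | All of $\mathcal P$ |
| Polar orbits | No | Excluded | Included |
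| Reference amplitudes | Teukolsky | 5PN, $O(e^{10})$ | Teukolsky |
| Orbits in the offline data | 23,426 [13] | 25,880 | None |
| Stored data | 4.2 GB [13] | 2.7 MB | $O(\Lambda^3)$ numbers |
| Error | Empirical | Median $\sim10^{-3}$ | At most $\varepsilon^2/\lVert A\rVert^2$ on every orbit |
| Speed | Measured | 1.26 ms per orbit | Operation bound only |

### B. The limit of fixed-size models

Both FEW and the network return a fixed list of modes. No choice of such a list, and no amount of training, can give comparable uniform accuracy.

**Theorem 2.** Let $r_{\max}>6$ and $\omega_{\max}\ge1/4$. For every $N\ge1$ there is an orbit in $\mathcal P$ on which every nonzero $\tilde A$ with at most $N$ nonzero entries satisfies

$$
\mathcal M_{\rm amp}\ge c/N .
$$

Conversely, every orbit in $\mathcal P$ has a set of at most $N$ modes whose complement has squared norm at most $C/N$.

*Proof.* Take equatorial Schwarzschild orbits with a small fixed eccentricity $e>0$, and let $p\downarrow6+2e$. Then $K\to\infty$, and $r_2\to r_u=(6+2e)/(1+e)$. Consider $\ell=m=2$, for which only one value of $k$ contributes.

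At fixed $n$ we have $\nu\to0$, $\omega_{mnk}\to2r_u^{-3/2}<1/4$ and $\Upsilon_t-\Upsilon_{t,2}\to0$. Equation (17) gives

$$
A_{22nk}\longrightarrow A^{\rm circ}(r_u)\,\frac{\sin\beta_\infty}{\beta_\infty-\pi n}.\tag{19}
$$

Here $A^{\rm circ}(r_u)=\lim\mathcal NB_k/\Upsilon_{t,2}$ is the amplitude of the unstable circular orbit at $r_u$. The limit $\beta_\infty=\lim\beta$ exists by dominated convergence.

For $a=0$ we have $\Phi_r=0$ and $T_r=Er^3/(r-2)$, which increases for $r>3$. Hence $\beta_\infty>0$. Equation (13) gives $\beta_\infty=O(\sqrt e)$, so $0<\beta_\infty<\pi$ for small $e$.

The function $A^{\rm circ}(r)$ is real-analytic for $r>3$, by the arguments of Lemma 2. It is nonzero at large $r$, where it reduces to the quadrupole formula [26]. Its zeros are therefore isolated, and we can fix $e$ so that $A^{\rm circ}(r_u)\ne0$.

By Eq. (19), for $p$ close enough to $6+2e$, each of the modes $n=1,\dots,2N$ has modulus at least $c/N$. At least $N$ of them are absent from $\tilde A$, so the omitted power is $\Pi\ge c/N$. Equation (16) gives $\|A\|\le C$. The Cauchy–Schwarz inequality then yields

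$$
\mathcal M_{\rm amp}\ge1-\sqrt{1-\Pi/\|A\|^2}\ge\frac{\Pi}{2\|A\|^2}\ge\frac cN .
$$

For the converse, put $N_k=cNe^{-\sigma|k|}$. Keep the modes with $|n|\le N_k$ when $N_k\ge1$, and keep none for the other values of $k$. For small $c$ this retains at most $N$ modes. By Eq. (16), the omitted power is at most

$$
C\sum_k\frac{e^{-2\sigma|k|}}{N_k}\le\frac CN .\qquad∎
$$

A model with a fixed list therefore needs at least $c/\mathcal M_{\rm amp}$ outputs to reach a given uniform error. The generator encodes the same spectrum with polylogarithmically many numbers, although listing its modes still takes time proportional to their number. The extremal orbits in this proof have large $K$, and $K$ grows only logarithmically as the separatrix is approached. Theorem 2 concerns the worst case and does not describe typical orbits.

## V. Conclusion

We have constructed a generator for the fully relativistic Teukolsky amplitudes of generic Kerr orbits. It needs no training orbits and no table over $(p,e,x_I)$. Its storage, its setup cost and its cost per mode are polylogarithmic in the tolerance. Its error bound holds on every stable orbit in the chosen domain, through polar inclinations and zero-frequency modes and up to the separatrix. This replaces a median error of $\sim10^{-3}$ on weak-field PN data by a worst-case error that can be made arbitrarily small.

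The generator has not been implemented, and we have not evaluated the constants in the bounds. They depend on $a_{\max}$, $r_{\max}$, $\ell_{\max}$ and $\omega_{\max}$, and they may be large for near-extremal spins or very eccentric orbits. We therefore make no claim that it is faster in wall-clock time than the network of Ref. [14]. The analysis assumes exact arithmetic and does not bound the power outside $\mathcal I$. It concerns geodesic snapshots, so the failure of adiabatic evolution at transient resonances and at plunge remains a separate problem.

The next step is to measure the node counts needed at practical tolerances. The horizon amplitudes have the same source integral with $R^{\rm up}$ in place of $R$, which suggests a similar treatment of the fluxes that drive the inspiral.
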